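# Cramér type moderate deviations for likelihood ratio statistics and their maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_n$ be the likelihood ratio statistic for $r$ restrictions in a regular parametric model with $q$ nuisance parameters. It is proved that Wilks' theorem holds with vanishing relative error in the whole moderate deviation range: $\mathsf P(W_n\ge x^2)/\mathsf P(\chi_r^2\ge x^2)\to1$ uniformly for $0\le x\le o(\sqrt n)$. No exponential family structure, exponential moment or non-lattice condition is assumed. A local envelope of the score needs only a moment of order $\max\{2,1+q/2\}$, and neither the range nor the exponent $1+q/2$ can be improved. Under slightly stronger conditions the relative error is $O(x/\sqrt n)$ for $1\le x\le c\sqrt n$, which is also optimal. For the signed root $R_k$, it is further shown that $\mathsf P(\max_{k\le n}\sqrt kR_k\ge x\sqrt n)/(1-\Phi(x))\to2$ in the whole range.

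## 1. Introduction and main results

Let $X_1,X_2,\ldots$ be i.i.d. observations with density $p_{\theta_0}$, where $\{p_\theta:\theta\in\Theta\}$ is a family of densities with respect to a $\sigma$-finite measure $\mu$. Write $\theta=(\psi,\lambda)\in\mathbb R^r\times\mathbb R^q$, with $r\ge1$, $q\ge0$ and $d=r+q$. Set
$$
\ell_\theta=\log\frac{p_\theta}{p_{\theta_0}},\qquad \mathcal L_n(\theta)=\sum_{i=1}^n\ell_\theta(X_i),\qquad W_n=2\Big\{\sup_{\Theta}\mathcal L_n-\sup_{\psi=\psi_0}\mathcal L_n\Big\}.
$$
Suprema are assumed measurable, and $W_n=\infty$ if the first one is infinite. For $r=1$ the signed root is $R_n=\pm\sqrt{W_n}$, with the plus sign when $\sup_{\psi\ge\psi_0}\mathcal L_n\ge\sup_{\psi\le\psi_0}\mathcal L_n$. By Wilks' theorem [19], $W_n$ is asymptotically $\chi^2_r$. To justify very small $p$-values one needs more, namely a small relative error far in the tail.

For self-normalized sums this question is well understood. Let $S_n=\sum_{i\le n}X_i$ and $V_n^2=\sum_{i\le n}X_i^2$, where the $X_i$ are real, non-degenerate and centered, with a finite third moment. Then
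$$
\frac{\mathsf P(S_n\ge xV_n)}{1-\Phi(x)}\to1\quad\text{and}\quad\frac{\mathsf P(\max_{k\le n}S_k\ge xV_n)}{1-\Phi(x)}\to2\tag{1.1}
$$
uniformly for $0\le x\le o(n^{1/6})$. The first relation is due to Shao [13], and Jing, Shao and Wang [8] obtained the error $O((1+x)^3/\sqrt n)$. The second is due to Liu, Shao and Wang [11], after Hu, Shao and Wang [6] had proved it under a fourth moment. The error bound conjectured in [11] was recently established by Liu, Shao, Shi and Xu [10]. Self-normalization thus removes the need for exponential moments, but the range still ends at $n^{1/6}$ in general.

The ratio $S_n^2/V_n^2=2\sup_\theta\sum_i(\theta X_i-\theta^2X_i^2/2)$ is a quadratic version of $W_n$, and a true likelihood ratio has long been expected to do better. Sharp large deviation approximations are known for exponential and curved exponential families; see Woodroofe [20], Jensen [7], Skovgaard [15], Barndorff-Nielsen and Wood [2] and Chan and Lai [3]. Mykland [12] connected this accuracy with the Bartlett identities through the cumulants of $R_n$. These approaches use a sufficient statistic with a moment generating function, or cumulants of high order. For general models, Bahadur [1] obtained logarithmic asymptotics, and Ermakov [4, 5] extended local asymptotic normality to moderate deviation zones. A quadratic expansion about $\theta_0$, however, neglects a term of order $x^3/\sqrt n$, so it cannot in general give exact tails beyond $n^{1/6}$.

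This paper shows that the likelihood ratio statistic has both properties: it needs only low moments, and its range is the whole of $o(\sqrt n)$. To our knowledge, no such result was available for general models.

Let $U\subset\Theta$ be a closed ball centered at $\theta_0$ on which $p_\theta>0$, and put
$$
\bar p=\sup_{\theta\in U}p_\theta,\qquad d\bar P=\bar p\,d\mu .
$$
We write $u_\psi,u_\lambda$ for the two components of $u\in\mathbb R^d$, and use the following conditions.

**(C1)** There is a function $M\ge1$ with $\int M^2d\bar P<\infty$ such that $|\ell_\theta-\ell_{\theta'}|\le M|\theta-\theta'|$ on $U$. For almost every $\xi$, the map $\theta\mapsto\ell_\theta(\xi)$ is continuously differentiable in a neighborhood of $\theta_0$, which may depend on $\xi$. The score $s=\nabla\ell_{\theta_0}$ has a nonsingular information matrix $I=\mathsf E\,ss^{\mathsf T}$.

**(C2)** If $q\ge1$, then as $\theta\to\theta_0$ and $h\to0$ in $\mathbb R^q$,
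$$
\mathsf E_\theta\big[\ell_{\theta_0+(0,h)}-h\cdot s_\lambda\big]=-\tfrac12h^{\mathsf T}I_{\lambda\lambda}h+o(|h|^2).
$$

**(C3)** For every $\eta>0$, the probability $\mathsf P(\sup_{|\theta-\theta_0|\ge\eta}\mathcal L_n(\theta)\ge0)$ tends to zero exponentially fast.

Let $\nu$ be an integer such that, for each $\xi$, the function $\lambda\mapsto\ell_{(\psi_0,\lambda)}(\xi)$ depends on $\lambda$ only through at most $\nu$ linear forms. The forms may depend on $\xi$. One can always take $\nu=q$, and in a single-index regression model one can take $\nu=1$.

**Theorem 1.** *Assume (C1)–(C3) and $\int M^{1+\nu/2}d\bar P<\infty$. Then*
$$
\frac{\mathsf P(W_n\ge x^2)}{\mathsf P(\chi_r^2\ge x^2)}\to1\qquad\text{and, if }r=1,\qquad\frac{\mathsf P(R_n\ge x)}{1-\Phi(x)}\to1,\tag{1.2}
$$
*uniformly for $0\le x\le o(\sqrt n)$.*

**Theorem 2.** *Assume in addition that $\nabla\ell_\theta$ is Lipschitz on $U$ with constant $H=H(\xi)$, and that $\int(M^3+H^2)\,d\bar P<\infty$. Then there is $c>0$ such that both ratios in (1.2) equal $1+O(x/\sqrt n)$, uniformly for $1\le x\le c\sqrt n$.*

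The next result is the counterpart of the second relation in (1.1).

**Theorem 3.** *Let $r=1$. Assume the conditions of Theorem 1, and that $\mathsf E\exp(\gamma\sup_\Theta\mathcal L_{k_0})<\infty$ for some $\gamma>0$ and $k_0\ge1$. Then*
$$
\frac{\mathsf P\big(\max_{k_0\le k\le n}\sqrt k\,R_k\ge x\sqrt n\big)}{1-\Phi(x)}\to2
$$
*uniformly for $0\le x\le o(\sqrt n)$.*

For $\nu\le2$, Theorem 1 needs only the second moment in (C1). With more nuisance parameters the higher moment is really needed, although Wilks' theorem itself does not require it.

**Theorem 4.** *Let $r\ge1$, $q\ge3$ and $2\le\alpha<1+q/2$. There is a model, infinitely differentiable in $\theta$, which satisfies (C1)–(C3) and $\int M^\alpha d\bar P<\infty$, and for which the first ratio in (1.2) tends to infinity along some $n_j\to\infty$ and $x_j=o(\sqrt{n_j})$.*

**Remark 1.** The range in Theorem 1 and the error in Theorem 2 are optimal. For Bernoulli trials with $\theta_0=1/2$, the outcome of $k>n/2$ successes gives an atom $x^2$ of $W_n$ with $x\asymp(2k-n)/\sqrt n$, and
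$$
\frac{\mathsf P(W_n=x^2)}{\mathsf P(W_n\ge x^2)}\ge1-\frac{n-k}{k+1}\ge\frac{cx}{\sqrt n}.
$$

**Remark 2.** Condition (C1) is a locally uniform form of the Lipschitz condition commonly used for Wilks' theorem [17, Theorem 16.7]. Condition (C2) holds if $\nabla_\lambda\ell_{(\psi_0,\lambda)}$ has a $\bar P$-integrable Lipschitz constant; see (2.7).

Condition (C3) holds if $\Theta$ is convex and $\ell_\theta$ is concave, by Lemma 2 below. It also holds if $\Theta$ is compact, $p_\theta$ is continuous in $\theta$, $\theta_0$ is identifiable and $\sup_\Theta p_\theta$ is integrable. Indeed, each $\theta\ne\theta_0$ then has a neighborhood $O$ with $\mathsf E\sup_{\theta'\in O}e^{\ell_{\theta'}/2}<1$, and a finite cover and Markov's inequality apply.

**Remark 3.** Consider logistic regression with a random covariate $\mathbf z$ for which $\mathsf E\,\mathbf z\mathbf z^{\mathsf T}$ is finite and nonsingular. Here $M=1+|\mathbf z|$, $p_\theta\le1$ and $\nu=1$, and $\ell_\theta$ is concave with Hessian bounded by $|\mathbf z|^2$. So Theorems 1 and 3, with $k_0=1$, hold under finite variance alone.

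Similarly, let $X_1$ have any symmetric law $\mu$ with finite positive variance, and take $p_\theta(\xi)=e^{\theta\xi}/\cosh\theta\xi$. Theorems 1 and 3 then apply to
$$
R_k=\operatorname{sign}(S_k)\Big\{2\sup_\theta\sum_{i\le k}(\theta X_i-\log\cosh\theta X_i)\Big\}^{1/2}.
$$
This statistic is scale invariant and does not involve $\mu$. It becomes $S_k/V_k$ when $\log\cosh y$ is replaced by $y^2/2$. In general our theorems require a correctly specified model, which (1.1) does not.

Section 2 derives the theorems from two propositions, which are proved in Sections 3 and 4. The letters $c,C$ stand for positive constants that may depend on the model and change from line to line.

## 2. Proofs of theorems

After an affine change of parameter that preserves the hypothesis, and a reduction of $U$, we may assume that $\theta_0=0$ and that $I$ is the identity. Let $\omega_\rho\le2M$ be the Lipschitz constant of $\theta\mapsto\ell_\theta-\theta\cdot s$ on $U\cap\{|\theta|\le\rho\}$, and put
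$$
\varepsilon_1(\rho)=\|\omega_\rho\|_{L^2(\bar P)}+\int M^2\min(1,\rho M)\,d\bar P,\qquad
\varepsilon_2(\rho)=\sup\Big|\frac{\mathsf E_\theta[\ell_{(0,h)}-h\cdot s_\lambda]}{|h|^2}+\frac12\Big| .
$$
The supremum is over $\theta$ and $(0,h)\neq0$ in $U$ of norm at most $\rho$, and $\varepsilon_2=0$ if $q=0$. Both functions are bounded when $U$ is small, and both tend to $0$ with $\rho$. Let $\varepsilon(\rho)$ be $\rho$ plus the least concave majorant of $\varepsilon_1+\varepsilon_2$. Then $\varepsilon$ is increasing, and
$$
\varepsilon(0+)=0,\qquad\varepsilon(\rho)\ge\rho,\qquad\varepsilon(a\rho)\le a\,\varepsilon(\rho)\quad(a\ge1).\tag{2.1}
$$

We fix a sufficiently small $\delta>0$. In particular, $U$ contains the ball of radius $3\delta$, the number $\varepsilon(3\delta)$ is small, and $\mathsf P(M\le1/\delta)\ge1/2$. By Fatou's lemma we may also assume that $\int\sqrt{p_\theta p_0}\,d\mu\le1-|\theta|^2/10$ for $|\theta|\le\delta$.

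Two standard inequalities will be used. If $f_0=0$ and $|f_h-f_{h'}|\le G|h-h'|$ for $h,h'$ in a subset of $\mathbb R^d$, then by [18, Theorem 2.14.1],
$$
\Big\|\sup_{|h|\le b}\Big|\sum_{i\le k}\big(f_h(X_i)-\mathsf Ef_h\big)\Big|\Big\|_2\le C_d\,b\sqrt k\,\|G\|_2 .\tag{2.2}
$$
If $\zeta_i$ are independent elements of a separable normed space with $\|\zeta_i\|\le b$, then
$$
\mathsf E\exp\Big(a\Big\|\sum\zeta_i\Big\|\Big)\le\exp\Big(a\,\mathsf E\Big\|\sum\zeta_i\Big\|+C_{a,b}\sum\mathsf E\|\zeta_i\|^2\Big).\tag{2.3}
$$
This follows from Yurinskii's observation [21] that the martingale differences of $\|\sum\zeta_i\|$ are bounded by $\|\zeta_i\|+\mathsf E\|\zeta_i\|$. For centered summands, Doob's inequality gives corresponding bounds for maxima of partial sums.

**Lemma 1.** *Let $K(\theta,\theta')=\mathsf E_\theta(\ell_\theta-\ell_{\theta'})$. For $\theta,\theta'\in U$ of norm less than $\rho$,*
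$$
K(\theta,\theta')=\tfrac12|\theta-\theta'|^2\{1+O(\varepsilon_1(\rho))\}.
$$
*The functions $\mathsf E_\theta s$ and $K(\theta,0)$ are Lipschitz and vanish at $0$. For almost every such $\theta$,*
$$
\nabla\mathsf E_\theta s=I+O(\varepsilon_1(\rho)),\qquad\nabla_\theta K(\theta,0)=\theta+O(|\theta|\varepsilon_1(\rho)).
$$

*Proof.* By the theorems of Rademacher and Fubini, for almost every $\theta$ the gradient $\nabla\ell_\theta$ exists $\mu$-a.e., and $|\nabla\ell_\theta-s|\le\omega_\rho$. The difference quotients of $p_\theta$, $sp_\theta$ and $(\ell_\theta-\ell_{\theta'})p_\theta$ are dominated by $CM^2\bar p$. Hence $\mathsf E_0s=0$, $\mathsf E_\theta\nabla\ell_\theta=0$, and
$$
\nabla\mathsf E_\theta s=\mathsf E_\theta\,s(\nabla\ell_\theta)^{\mathsf T},\qquad\nabla_\theta K(\theta,\theta')=\mathsf E_\theta(\ell_\theta-\ell_{\theta'})\nabla\ell_\theta .
$$
Since $|p_\theta-p_0|\le\bar p\min(1,\rho M)$, these equal $I+O(\varepsilon_1(\rho))$ and $\theta-\theta'+O(|\theta-\theta'|\varepsilon_1(\rho))$. The same computation along the segment from $\theta'$ to $\theta$, followed by integration, gives the first assertion. ∎

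By Lemma 1, (2.2) and Donsker's theorem, as $b\to\infty$,
$$
\mathcal L_{\lfloor\sigma b\rfloor}(h/\sqrt b)\Rightarrow h\cdot\mathsf B(\sigma)-\sigma|h|^2/2\tag{2.4}
$$
in the uniform norm on compact sets of $(\sigma,h)$. Here $\mathsf B$ is a standard Brownian motion in $\mathbb R^d$.

**Lemma 2.** *Under (C1), for large $n$ and all $y\ge1$,*
$$
\mathsf P\big(\mathcal L_k(\theta)\ge0\text{ for some }n/2\le k\le n,\ y/\sqrt n\le|\theta|\le\delta\big)\le Ce^{-cy^2}.
$$

*Proof.* We have $\mathcal L_k(u/\sqrt n)\le\tilde L_k(u)+\Sigma$, where
$$
\tilde L_k(u)=\sum_{i\le k}\ell_{u/\sqrt n}(X_i)1\{M(X_i)\le\sqrt n\},\qquad\Sigma=\sum_{i\le n}\log\frac{\bar p}{p_0}(X_i)\,1\{M(X_i)>\sqrt n\}.
$$
Since $\bar P(M>\sqrt n)\le C/n$, we have $\mathsf Ee^\Sigma\le C$. For the same reason, $\exp\{\tilde L_k(u)/2+k(|u|^2/10-C)/n\}$ is a supermartingale. Therefore
$$
\mathsf P\Big(\max_{n/2\le k\le n}\tilde L_k(u)\ge-|u|^2/20\Big)\le Ce^{-|u|^2/40}.
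$$
Let $O_u=\max_{k\le n}\sup_{|h|\le1}|\tilde L_k(u+h)-\tilde L_k(u)|$. The means of these increments are $O(1+|u|)$, by Lemma 1 and $|p_\theta-p_0|\le|\theta|M\bar p$. So (2.2) and (2.3) give $\mathsf Ee^{O_u}\le Ce^{C|u|}$, and $\mathsf P(O_u+\Sigma\ge|u|^2/20)\le Ce^{-c|u|^2}$. Sum these bounds over a maximal $1$-separated subset of $\{y\le|u|\le\delta\sqrt n\}$. ∎

From now on put $t=x^2/2$, $L(u)=\mathcal L_n(u/\sqrt n)$, $\mathbb B=\{|u|\le\delta\sqrt n\}$, and
$$
N=\max_{(0,v)\in\mathbb B}L(0,v),\qquad\Lambda=\max_{\mathbb B}L-N,\qquad\mathcal S=\Big\{\max_{i\le n}M(X_i)\le\sqrt n\Big\}.
$$
For $r=1$, let $\mathcal P$ be the event that $L$ has a maximizer on $\mathbb B$ with $u_\psi\ge0$, and let $e_1$ be the first unit vector. Recall that $\mathsf P(\chi^2_r\ge x^2)\asymp x^{r-2}e^{-t}$ for $x\ge1$.

**Proposition 1.** *Assume (C1) and (C2).*

*(i) There is $c_0\in(0,1)$ such that, for $1\le x\le c_0\sqrt n$,*
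$$
\mathsf P(\Lambda\ge t,\mathcal S)=\mathsf P(\chi_r^2\ge x^2)\{1+O(\varepsilon(x/\sqrt n))\}.
$$
*If $r=1$, then also $\mathsf P(\Lambda\ge t,\mathcal P,\mathcal S)=(1-\Phi(x))\{1+O(\varepsilon(x/\sqrt n))\}$.*

*(ii) Let $r=1$, $x\to\infty$ and $x=o(\sqrt n)$. There are $\eta_n\to0$ such that the following holds on $\{\Lambda\ge t\}\cap\mathcal S$, outside an event of probability $o(1-\Phi(x))$. For one choice of sign, every $u\in\mathbb B$ with $L(u)\ge\max_{\mathbb B}L-x$ lies within $\eta_nx$ of $\pm xe_1$. Moreover, every $(0,v)\in\mathbb B$ with $L(0,v)\ge-x$ has $|v|\le\eta_nx$.*

**Proposition 2.** *Assume (C1) and (C2), let $\nu\ge1$, and put*
$$
\beta=n\int_{M>\sqrt n}\min(M/\sqrt n,x)^\nu\,d\bar P .
$$
*For $1\le x\le c_0\sqrt n$,*
$$
\mathsf P(\Lambda\ge t,\mathcal S^c)\le(e^{C\beta}-1)\,x^{r-2}e^{-t}.
$$

**Proof of Theorems 1 and 2.** By (C3), outside an event of probability $Ce^{-cn}$ we have $W_n=2\Lambda$, and the sign of $R_n$ is given by $\mathcal P$. Decrease $c_0$ if necessary. For $1\le x\le c_0\sqrt n$, both ratios in (1.2) are then
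$$
1+O\big(\varepsilon(x/\sqrt n)+e^{C\beta}-1\big).\tag{2.5}
$$
The number $b=\min(M/\sqrt n,x)$ satisfies $b\le\sqrt M$. Hence
$$
nb^\nu\le M^{1+\nu/2}\quad(\nu\ge2),\qquad nb^\nu\le(x/\sqrt n)M^{1+\nu/2}\quad(\nu\ge4).\tag{2.6}
$$

In Theorem 1 we may increase $\nu$ to $\max(\nu,2)$ without changing the assumptions. Then $\beta\to0$ uniformly in $x$, which proves (1.2) for $x\ge1$. For $x\le1$, use the weak convergence of $W_n$ and $R_n$, which follows from (2.4), Lemma 2 and (C3).

In Theorem 2 we may increase $\nu$ to $\max(\nu,4)$, so $\beta\le Cx/\sqrt n$. Also $\omega_\rho\le\rho H$, so $\varepsilon_1(\rho)\le C\rho$. Finally, $f_h=\ell_{(0,h)}-h\cdot s_\lambda$ satisfies $|f_h|\le H|h|^2$, and
$$
\mathsf E_0f_h=-K(0,(0,h)),\qquad|\mathsf E_\theta f_h-\mathsf E_0f_h|\le|h|^2\int H\min(1,|\theta|M)\,d\bar P.\tag{2.7}
$$
With Lemma 1 this gives $\varepsilon_2(\rho)\le C\rho$. Thus $\varepsilon(\rho)\le C\rho$, and (2.5) completes the proof. ∎

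**Proof of Theorem 3.** It is enough to consider sequences $x=x_n=o(\sqrt n)$ that converge in $[0,\infty]$. Write $\bar\Phi=1-\Phi(x)$.

*Step 1: a maximal inequality.* Fix $T\ge1$. Let $2T\le y^2\le c_1^2n$ and $n_0=\lceil n(1-T/y^2)\rceil$. Let $W_k'$ be $W_k$ computed on the ball $|\theta|\le C_0y/\sqrt n$. By Lemma 2 and (C3), we can choose $C_0\ge2$ and $c_1\le c_0$, independently of $T$, so that this restriction changes none of $R_{n_0},\dots,R_n$ outside an event of probability $Ce^{-y^2}$.

For $n_0\le k\le n$ we have $|W'_n-W'_k|\le4\sup|\mathcal L_n-\mathcal L_k|$, with the supremum over that ball. This bound is independent of $X_1,\dots,X_k$. By (2.2) and Lemma 1, it is at most a constant $C_T$ with probability at least $1/2$. As in Ottaviani's inequality, stop at the first $k\ge n_0$ with $W'_k\ge y^2$. For every event $\mathcal A$ determined by $X_1,\dots,X_{n_0}$, this gives
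$$
\mathsf P\Big(\mathcal A,\max_{n_0\le k\le n}W_k\ge y^2\Big)\le2\,\mathsf P(\mathcal A,W_n\ge y^2-C_T)+Ce^{-y^2}.\tag{2.8}
$$

*Step 2: early times.* We claim that, if $x$ is bounded away from $0$ and $y$ exceeds a suitable constant,
$$
\mathsf P\big(W_k\ge x^2n/k\text{ for some }k_0\le k\le x^2n/y^2\big)\le Cy^{-1}e^{-y^2/2}+o(\bar\Phi).\tag{2.9}
$$
Group the indices $k\ge x\sqrt n/c_1$ by the value $i=\lfloor x^2n/k\rfloor$. If $n_i$ is the largest index in a group, the group lies in $[n_i(1-1/i),n_i]$, and $i\le c_1^2n_i$. By (2.8) with $T=1$, and by (2.5), the group contributes at most $Ci^{-1/2}e^{-i/2}$. The sum over $i\ge\lfloor y^2\rfloor$ gives the first term of (2.9).

For the other indices we show that
$$
\mathsf P(W_k\ge b)\le Ce^{-cb}\qquad(k\ge k_0,\ b\ge c_1^2k).\tag{2.10}
$$
If $k_0\le k<2k_0$, then $\sup\mathcal L_k$ is at most twice the average of the corresponding suprema over subsamples of size $k_0$. Jensen's inequality and a division into blocks give $\mathsf E\exp(\frac\gamma2\sup\mathcal L_k)\le C^k$ for all $k\ge k_0$. This proves (2.10) for $b\ge C_1k$ with $C_1$ large.

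For $b<C_1k$, choose $\eta$ with $\int\sup_{|\theta|\le\eta}p_\theta\,d\mu\le e^{c_1^2/4}$. Then $\mathsf P(\sup_{|\theta|\le\eta}\mathcal L_k\ge b/2)\le e^{-b/4}$, and (C3) covers $|\theta|\ge\eta$. So (2.10) holds. The indices $k<x\sqrt n/c_1$ therefore contribute at most $Cx\sqrt n\,e^{-cx\sqrt n}=o(\bar\Phi)$, which proves (2.9).

*Step 3: bounded $x$.* By (2.4), Lemma 2 and (C3), the process $\sqrt\sigma R_{\lfloor\sigma n\rfloor}$ converges weakly to $\mathsf B_\psi(\sigma)$ on $[a,1]$ for every $a>0$. If $x$ has a finite positive limit, (2.9) shows that the indices $k\le an$ are negligible as $a\to0$, and the reflection principle gives the result. The case $x\to0$ follows by monotonicity.

*Step 4: $x\to\infty$.* Take $y=x$ in Step 1 and put $Q=(W_{n_0}-x^2)/2$. By Theorem 1, for each fixed $a\in\mathbb R$ and either sign,
$$
\mathsf P(Q\ge a,\ \pm R_{n_0}>0)/\bar\Phi\to e^{-a}.
$$
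Fix $b>0$ and condition on $Q\ge-b$. For $k=n_0+\lfloor\sigma n/x^2\rfloor$, the field $h\mapsto(\mathcal L_k-\mathcal L_{n_0})(hx/\sqrt n)$, $|h|\le C_0$, is independent of the first $n_0$ observations and converges as in (2.4). In particular it is bounded in probability.

Apply Propositions 1(ii) and 2 at time $n_0$. In the variable $h$, the unrestricted maximizers at all times $n_0\le k\le n$ tend to the same point $\pm e_1$, and the restricted maximizers tend to $0$. Hence, with conditional probability tending to one, $R_k$ keeps its sign. Also $(W_k-W_{n_0})/2\Rightarrow\mathsf B_1(\sigma)-\sigma/2$, where $\mathsf B_1$ is a real Brownian motion independent of the limits of $Q$ and of the sign.

Let $\mathcal D$ be the event that $\sqrt kR_k\ge x\sqrt n$ for some $n_0\le k\le n$. Since $x^2n/k=x^2+T-\sigma+o(1)$, we obtain
$$
\frac{\mathsf P(Q\ge-b,\mathcal D)}{\bar\Phi}\to\int_{-b}^\infty e^{-a}\,\mathsf P\Big(a+\max_{[0,T]}\mathsf B_1\ge\frac T2\Big)da,
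$$
$$
\frac{\mathsf P(Q\ge-b,W_n\ge x^2-C_T)}{\bar\Phi}\to2\int_{-b}^\infty e^{-a}\,\mathsf P\Big(a+\mathsf B_1(T)\ge\frac{T-C_T}2\Big)da .
$$
As $b\to\infty$, the first limit tends to $\mathsf Ee^{|\mathsf B_1(T)|-T/2}=2\Phi(\sqrt T)$. The second tends to $2e^{C_T/2}$, which by Theorem 1 is the limit of $\mathsf P(W_n\ge x^2-C_T)/\bar\Phi$. So (2.8) with $\mathcal A=\{Q<-b\}$ gives
$$
\lim_{b\to\infty}\limsup_{n\to\infty}\mathsf P(Q<-b,\mathcal D)/\bar\Phi=0 .
$$
Thus $\mathsf P(\mathcal D)/\bar\Phi\to2\Phi(\sqrt T)$. By (2.9) with $y^2=x^2+T$, the indices $k<n_0$ contribute at most $(Ce^{-T/2}+o(1))\bar\Phi$. Let $T\to\infty$. ∎

**Proof of Theorem 4.** We construct rare observations that pin down the nuisance parameter under the hypothesis but not under the alternative.

Let $\Theta$ be the closed unit ball and $\theta_0=0$. Let $F$ be the convolution of $(|\lambda|-|\psi|-2)^+$ with a smooth probability density on the unit ball. Then $F\ge0$ is smooth and $\sqrt2$-Lipschitz, with bounded second derivatives. It vanishes on the cone $|\lambda|\le|\psi|$, and $F(0,\lambda)\ge|\lambda|-4$.

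For integers $n_j$ chosen below, put $M_0=1$, $M_j=3n_jM_{j-1}$ and $\pi_j=2^{-j-2}M_j^{-\alpha}$. An observation consists of $Y\sim N(\theta,I_d)$ and an independent integer label $\iota$ with
$$
\mathsf P_\theta(\iota=j)=\pi_je^{-F(M_j\theta)},\qquad\mathsf P_\theta(\iota=-j)=\pi_j\big(2-e^{-F(M_j\theta)}\big)\qquad(j\ge1).
$$
The remaining mass is at $0$. Take $M=C(|Y|+M_{|\iota|})$. Then $\int M^\alpha d\bar P<\infty$, the second derivatives of $\ell_\theta$ are bounded by $M^2$, and (C1)–(C3) hold by Remark 2.

Let $n=n_j$ and $x=\sqrt n/j$, with $j\ge2$. With probability at least $n\pi_j/2$, one label equals $j$ and all the others have modulus less than $j$. Suppose also that the sample mean $\bar Y$ lies in the cone and that $|\bar Y|\le1$. Then $\mathcal L_n(\bar Y)=n|\bar Y|^2/2$. Since $\log(2-e^{-y})\le y$,
$$
\mathcal L_n(0,\lambda)\le(n+2nM_{j-1}-M_j)|\lambda|+4\le4 .
$$
Hence $W_n\ge n|\bar Y|^2-8$. For large $n_j$, the first ratio in (1.2) is therefore at least
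$$
cn\pi_j\frac{\mathsf P(x^2+8\le\chi_d^2\le n)}{\mathsf P(\chi^2_r\ge x^2)}\ge cn\pi_jx^q\ge c\,2^{-j}j^{-q}M_{j-1}^{-\alpha}\,n_j^{1+q/2-\alpha}.
$$
Choose the $n_j$ inductively so that this exceeds $j$. ∎

## 3. Proof of Proposition 1

We represent the null probability as an integral over alternatives. Mixture changes of measure of this kind come from sequential analysis and scan statistics; see Lai and Siegmund [9] and Siegmund and Yakir [14]. Under each alternative the likelihood is expanded about that alternative, so the term $x^3/\sqrt n$ never appears. The event of interest then has probability of order $1/x$, and the main work is to control the remainders on this event with only two moments.

We take $c_0$ small, so that $n$ is large and $2x\le\delta\sqrt n/4$. Let $\mathbb B'=\{|u|\le\delta\sqrt n+2\}$. For $u\in\mathbb B'\setminus\{0\}$ write $\theta=u/\sqrt n$ and $\varepsilon_u=\varepsilon((1+|u|)/\sqrt n)$, and define
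$$
m=\sqrt n\,\mathsf E_\theta s_\lambda,\qquad F(u)=(u_\psi,m),\qquad\varrho=\frac{\sqrt{2nK(\theta,0)}}{|F(u)|},\qquad w=\varrho F(u).
$$
By Lemma 1, $\nabla F=I+O(\varepsilon_u)$ almost everywhere. Both $|F|$ and $\sqrt{2nK(\theta,0)}$ equal $|u|(1+O(\varepsilon_u))$ and have gradient $u/|u|+O(\varepsilon_u)$. Hence $\nabla\varrho=O(\varepsilon_u/|u|)$, and
$$
\varrho=1+O(\varepsilon_u),\qquad\nabla_uw=I+O(\varepsilon_u),\qquad w=u+O(\varepsilon_u|u|).\tag{3.1}
$$
Since $\delta$ is small, $w-u$ has a small Lipschitz constant. So $u\mapsto w$ is bi-Lipschitz with Jacobian $1+O(\varepsilon_u)$, and its image contains $\{0<|w|\le\delta\sqrt n/2\}$. Moreover, $\varrho$ and $|w|/|u|$ lie in $[1/2,2]$.

Next put $e=w/|w|$, and modify the score in the direction $e$:
$$
g=s+e\Big(\frac{\sqrt n\,\ell_\theta}{|w|}-e\cdot s\Big),\qquad Z=\frac1{\sqrt n}\sum_{i\le n}\big(g(X_i)-\mathsf E_\theta g\big).
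$$
By (3.1), $|g|\le CM$ and $\|g-s\|_{L^2(\bar P)}\le C\varepsilon_u$. Therefore $\operatorname{Cov}_\theta g=I+O(\varepsilon_u)$. These definitions give the exact identity
$$
L(u)=|w|^2/2+w\cdot Z.\tag{3.2}
$$

Divide the sample into three blocks, each of size at least $n/4$. Let $Z_i$ be the part of $Z$ that comes from block $i$, and let $\mathcal S_i$ be the event that $M\le\sqrt n$ throughout that block. Consider the two families
$$
\ell_{(u+h)/\sqrt n}-\ell_{u/\sqrt n}-\frac{h\cdot g}{\sqrt n}\quad(u+h\in2\mathbb B),\qquad\ell_{h/\sqrt n}-\frac{h\cdot g}{\sqrt n}\quad(h\in2\mathbb B).
$$
For each family, sum over block $i$, center under $\mathsf P_\theta$, and take the supremum of the modulus over $|h|\le2^j$. Let $D_{ij}$ be the sum of the two suprema, and set
$$
\Delta_i=\varepsilon_u+\sum_{j\ge0}8^{-j}D_{ij}+1\{D_{ij}>4^j/100\text{ for some }j\},\qquad\Delta=\Delta_1+\Delta_2+\Delta_3 .
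$$

**Lemma 3.** *Under $\mathsf P_\theta$, for every $a>0$,*
$$
\|\Delta_i\|_{3/2}\le C\varepsilon_u,\qquad\mathsf E_\theta\big[e^{a(|Z_i|+\Delta_i)};\mathcal S_i\big]\le C_a .\tag{3.3}
$$
*For $u+h$ and $(0,v)$ in $2\mathbb B$,*
$$
\begin{aligned}
L(u+h)-L(u)&=h\cdot Z-|h|^2/2+\mathcal R(h),\\
L(0,v)&=v\cdot(m+Z_\lambda)-|v|^2/2+\mathcal R'(v),
\end{aligned}\tag{3.4}
$$
*where $|\mathcal R(h)|\le C\Delta(1+|h|)^3$. If $\Delta<1$, then also $|\mathcal R(h)|\le(1+|h|^2)/4$. The same bounds hold for $\mathcal R'$.*

*Proof.* By (2.1) and (2.2), $\|D_{ij}\|_2\le C2^j\min(1,2^j\varepsilon_u)$. The series in $\Delta_i$ thus has $L^2$ norm at most $C\varepsilon_u$. By Chebyshev's inequality, the event in the indicator has probability at most $C\sum_j4^{-j}(2^j\varepsilon_u)^{3/2}\le C\varepsilon_u^{3/2}$. This proves the first bound in (3.3).

The quantity $|Z_i|+\sum_j8^{-j}D_{ij}$ is a norm of a centered sum, whose summands have norm at most $CM/\sqrt n$ before centering. On $\mathcal S_i$ we may multiply the summands by $1\{M\le\sqrt n\}$. This changes the total centering by at most $C\mathsf E_\theta M^2\le C$. The second bound now follows from (2.2) and (2.3).

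The centered parts of the remainders in (3.4) are at most $8\Delta(1+|h|)^3$, and at most $0.12(1+|h|^2)$ if $\Delta<1$. By Lemma 1 and the definition of $\varepsilon_2$, their means are bounded by $\min\{C\varepsilon_u(1+|h|),1/8\}|h|^2$. ∎

For a function $G\ge0$, write $G^*(z)=\sup\{G(z'):|z'-z|<n^{-1/2}\}$, with any other argument held fixed. The smoothing in the next lemma is as in Stone's local limit theorem [16].

**Lemma 4.** *(a) There is a random vector $\eta$, independent of the sample, with a fixed law and all moments finite, such that under $\mathsf P_\theta$ the density of $Z+\eta/\sqrt n$ differs from the standard normal density $\phi$ by at most $C\varepsilon_u$.*

*(b) For $G\ge0$, both $\mathsf E_\theta G(Z_i)$ and $\mathsf E_\theta G(Z)$ are at most $C\int G^*dz$.*

*(c) There is a measure $\pi$ on $[\varepsilon_u,\infty)$, with $\int ye^{ay}\pi(dy)\le C_a\varepsilon_u$ for every $a>0$, such that*
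$$
\mathsf E_\theta[G(Z,\Delta);\mathcal S]\le\iint G^*(z,y)\,e^{-6|z|}\,dz\,\pi(dy)
$$
*whenever $G(z,y)\ge0$ is nondecreasing in $y$.*

*Proof.* Let $\varphi$ be the characteristic function of $g-\mathsf E_\theta g$. Taylor's formula gives
$$
\big|\varphi(\zeta)-1+|\zeta|^2/2\big|\le C|\zeta|^2\big(\varepsilon_u+\varepsilon(|\zeta|)\big).
$$
Hence $|\varphi(\zeta)|\le e^{-|\zeta|^2/4}$ for $|\zeta|\le\delta$. By (2.1), for $|\zeta|\le\delta\sqrt n$,
$$
\big|\varphi(\zeta/\sqrt n)^n-e^{-|\zeta|^2/2}\big|\le C\varepsilon_u(1+|\zeta|)^4e^{-|\zeta|^2/8}.
$$
Let $\eta$ have a Schwartz density whose Fourier transform is supported in $|\zeta|\le\delta$. Fourier inversion and $\varepsilon_u\ge n^{-1/2}$ give (a).

Inversion also shows that $Z_i+\eta/\sqrt n$ has density at most $C$. So $Z_i$ falls in any ball of radius $n^{-1/2}$ with probability at most $Cn^{-d/2}$, and by independence the same holds for $Z$. Part (b) follows from $G(z')\le Cn^{d/2}\int_{|z-z'|<n^{-1/2}}G^*(z)\,dz$.

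For (c), put
$$
\Delta^{(i)}=3\sum_{j\ne i}\Delta_j,\qquad\Omega_i=\prod_{j\ne i}e^{18|Z_j|}1_{\mathcal S_j}.
$$
Choose one block that maximizes $\Delta_j$ and one that maximizes $|Z_j|$. Some block $i$ is neither of these. Therefore
$$
G(Z,\Delta)1_{\mathcal S}\le\sum_{i=1}^3G(Z,\Delta^{(i)})\,e^{-6|Z|}\,\Omega_i .
$$
In the $i$th term, condition on the other two blocks and apply (b) to $Z_i$. This proves the inequality with $\pi(\cdot)=C\sum_i\mathsf E_\theta[\Omega_i;\Delta^{(i)}\in\cdot\,]$. The bound on $\pi$ follows from (3.3) and Hölder's inequality. ∎

The next lemma is stated in the generality needed in Section 4. Let $\tau\in\mathbb R$ and $x_\tau=\sqrt{2\tau^+}$. Let $\Gamma\subset\mathbb R^q$ be compact, convex and symmetric, with support function $h_\Gamma$. Put
$$
N_\Gamma=\sup_{|v|\le1}\{L(0,v)-h_\Gamma(v)\}\ge0,\qquad\mathcal C(u,\tau,\Gamma)=\Big\{\sup_{|h|\le2}L(u+h)\ge\tau+N_\Gamma\Big\}.
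$$
Write $A(z)=|w|^2/2+w\cdot z-\tau$, so that $A(Z)=L(u)-\tau$. For a large constant $C_2$, define
$$
\mathcal H(z,y)=\exp\big\{-|A(z)|/2-\operatorname{dist}(m,\Gamma)/2+4|z|+C_2y\big\},
$$
$$
\Psi(w)=\exp\big\{-\big||w|-x_\tau\big|/8-\operatorname{dist}(w_\lambda/2,\Gamma)/2\big\}.
$$

**Lemma 5.** *On $\mathcal C(u,\tau,\Gamma)$ we have $e^{-A(Z)}\le C\mathcal H(Z,\Delta)$. Moreover,*
$$
\mathcal H^*(z,y)\le C\,\Psi(w)\exp\{-|A(z)|/4+5|z|+C_2y\},\tag{3.5}
$$
$$
\mathsf E_\theta[\Delta\,\mathcal H(Z,\Delta);\mathcal S]\le\frac{C\varepsilon_u\Psi(w)}{1+|w|},\qquad
\mathsf P\big(\mathcal C(u,\tau,\Gamma),\mathcal S\big)\le\frac{Ce^{-\tau}\Psi(w)}{1+|w|}.\tag{3.6}
$$
*The constants do not depend on $u$, $\tau$ or $\Gamma$.*

*Proof.* Let $D=\sup_{|h|\le2}\{L(u+h)-L(u)\}$. On $\mathcal C(u,\tau,\Gamma)$ we have $A(Z)\ge N_\Gamma-D\ge-D$, so
$$
-A(Z)\le-|A(Z)|/2+3D/2-N_\Gamma/2 .
$$
By (3.4), $D\le2|Z|+C\Delta$. Since $\sup_{|v|\le1}\{v\cdot m-h_\Gamma(v)\}=\operatorname{dist}(m,\Gamma)$, we also have $N_\Gamma\ge\operatorname{dist}(m,\Gamma)-|Z|-\frac12-C\Delta$. This proves the first assertion.

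From $\big||w|^2-2\tau\big|\ge\big||w|-x_\tau\big|(|w|+x_\tau)$ we get
$$
\big||w|-x_\tau\big|\le1+2|z|+2|A(z)|.
$$
The distance to $\Gamma$ is nondecreasing along rays from the origin, so $\operatorname{dist}(m,\Gamma)\ge\operatorname{dist}(w_\lambda/2,\Gamma)$. A change of $n^{-1/2}$ in $z$ changes $A(z)$ by at most $1$. These three facts give (3.5).

Since $\int e^{-|A(z)|/4-|z|}dz\le C/(1+|w|)$, Lemma 4(c) gives the first bound in (3.6). The second follows from it, because $d\mathsf P=e^{-L(u)}d\mathsf P_\theta$ and $\Delta\ge\varepsilon_u$. ∎

We now prove Proposition 1. For the rest of this section take $\tau=t$ and $\Gamma=\{0\}$, and put
$$
\mathcal E(w)=\varepsilon(x/\sqrt n)\,x^{-1}\Psi(w)^{1/2}.
$$
By (2.1), $\varepsilon_u\le C\varepsilon(x/\sqrt n)(1+||w|-x|)$. Also $x\le(1+|w|)(1+||w|-x|)$. Hence
$$
\Big\{\frac{\varepsilon_u}{1+|w|}+\frac{\varepsilon_u(1+|m|)^3}{x}+\frac1{\sqrt n}\Big\}\Psi(w)\le C\mathcal E(w),\qquad\int\Psi(w)^{1/2}dw\le Cx^{r-1}.\tag{3.7}
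$$
The last bound uses $||w_\psi|-x|\le||w|-x|+|w_\lambda|$.

*Step 1: the representation.* Let $\hat u$ be a measurable maximizer of $L$ on $\mathbb B$. Let $\Xi$ be the vector with coordinates $\{L(\hat u+e_j)-L(\hat u-e_j)\}/2$, where $e_1,\dots,e_d$ are the unit vectors. Put $\tilde u=\hat u+\Xi$ if $|\Xi|\le1$, and $\tilde u=\hat u$ otherwise. This correction will reduce a location error from $\sqrt\Delta$ to $\Delta$.

Fix a Lipschitz probability density $\kappa$ supported in the unit ball, and set
$$
Y_u=\kappa(\tilde u-u)\,e^{-A(Z)}1\{\Lambda\ge t\},\qquad G_w(z)=\kappa(z)\,e^{-A(z)}1\{|w_\psi+z_\psi|\ge x\}.
$$
For every event $\mathcal A$ determined by the sample, Fubini's theorem gives
$$
e^t\,\mathsf P(\Lambda\ge t,\mathcal S,\mathcal A)=\int_{\mathbb B'}\mathsf E_\theta[Y_u;\mathcal S,\mathcal A]\,du.\tag{3.8}
$$
Since $e^{-A(z)}\phi(z)=e^t\phi(w+z)$, the Gaussian counterpart is
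$$
e^t\,\mathsf P(\chi^2_r\ge x^2)=\iint G_w(z)\phi(z)\,dz\,dw.\tag{3.9}
$$
For the one-sided assertion, include the factor $1_{\mathcal P}$ in $Y_u$ and the factor $1\{w_\psi+z_\psi>0\}$ in $G_w$. The left side of (3.9) then becomes $e^t(1-\Phi(x))$.

If $Y_u\ne0$, then $|\hat u-u|\le2$ and $\mathcal C(u,t,\{0\})$ occurs. If $G_w(z)\ne0$, then $|z|\le1$ and $A(z)\ge(|w_\lambda+z_\lambda|^2-1)/2$. Consequently,
$$
e^{-A(Z)}\le C\mathcal H(Z,\Delta)\ \text{ if }Y_u\ne0,\qquad e^{-A(z)}\le C\mathcal H(z,0)\ \text{ if }G_w(z)\ne0.\tag{3.10}
$$
In Steps 2 and 3 we assume $|w|\le\delta\sqrt n/4$.

*Step 2: replacing $Y_u$ by $G_w(Z)$.* Let $c_2>0$ be small. If $\Delta\ge c_2$, then (3.10) gives $|Y_u-G_w(Z)|\le C\Delta\mathcal H(Z,\Delta)$.

Suppose that $\Delta<c_2$ and that $Y_u$ or $G_w(Z)$ is nonzero. Then $|Z|\le4$. This is clear if $G_w(Z)\ne0$. If $Y_u\ne0$ and $|Z|>4$, a unit step from $\hat u$ towards $u+Z$ would increase $L$ by at least $3/2-C\Delta>0$, by (3.4).

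The points $u$, $u+Z$ and $(0,m+Z_\lambda)$ lie in $\mathbb B$. The quadratic bound of Lemma 3 confines the maximizers in (3.4) to $|h|\le C$ and $|v|\le C(1+|m|)$. The cubic bound, together with (3.1) and (3.2), then gives
$$
\max_{\mathbb B}L=\tfrac12|w+Z|^2+O(\Delta),\qquad N=\tfrac12|w_\lambda+Z_\lambda|^2+O\big(\Delta(1+|m|)^3\big).
$$
It also shows that every maximizer of $L$ on $\mathbb B$ is within $C\sqrt\Delta$ of $u+Z$, and that $\Xi=u+Z-\hat u+O(\Delta)$. Hence $|\Xi|\le1$, and
$$
\tilde u-u=Z+O(\Delta),\qquad\Lambda=\tfrac12|w_\psi+Z_\psi|^2+O\big(\Delta(1+|m|)^3\big).
$$
If $r=1$ and $|w_\psi+Z_\psi|\ge x\ge1$, then the first coordinate of every maximizer has the sign of $w_\psi+Z_\psi$, because $u_\psi=w_\psi(1+O(\Delta))$.

In all cases, therefore,
$$
|Y_u-G_w(Z)|\le C\mathcal H(Z,\Delta)\Big[\Delta+1\Big\{|Z|\le4,\ \big||w_\psi+Z_\psi|-x\big|\le\frac{C\Delta(1+|m|)^3}x\Big\}\Big].
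$$
The boundary of a convex set has area at most $Cb^{d-1}$ inside a ball of radius $b$. Thus
$$
\operatorname{vol}\big\{|z|\le b:\ \big||w_\psi+z_\psi|-x\big|\le a\big\}\le Cab^{d-1}.\tag{3.11}
$$
Apply (3.6) to the first term in the brackets. Apply Lemma 4(c), (3.5) and (3.11) to the second. By (3.7),
$$
\mathsf E_\theta\big[|Y_u-G_w(Z)|;\mathcal S\big]\le C\mathcal E(w).\tag{3.12}
$$

*Step 3: normal approximation.* By (3.5) and (3.10), $\int G_w^*dz\le C\Psi(w)/(1+|w|)$. Also $\mathsf P_\theta(\mathcal S_i^c)\le n\bar P(M>\sqrt n)\le\varepsilon_u$. Applying Lemma 4(b) to a block other than $i$, we get $\mathsf E_\theta[G_w(Z);\mathcal S^c]\le C\mathcal E(w)$. Lemma 4(a) gives
$$
\Big|\mathsf E_\theta G_w(Z+\eta/\sqrt n)-\int G_w\phi\,dz\Big|\le C\mathcal E(w).
$$

To remove $\eta$, define $A_0$ by $e^{-A_0}=C\Psi(w)$, with $C$ so large that $A\ge A_0$ wherever $G_w\ne0$. This is possible by (3.5) and (3.10). Then $e^{A_0}G_w$ is a product of three bounded factors: the Lipschitz function $\kappa$, the monotone function $e^{-(A-A_0)^+}$ of a linear form, and an indicator covered by (3.11). Let $\operatorname{osc}(z,a)$ be the oscillation of $G_w$ on the ball of center $z$ and radius $a$. It vanishes for $|z|>1+a$. Adding the contributions of the three factors gives
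$$
\int\operatorname{osc}(z,a)\,dz\le C\Psi(w)\,a(1+a)^d .
$$
Condition on $\eta$, and use Lemma 4(b) and this bound with $a=(1+|\eta|)/\sqrt n$. We obtain
$$
\mathsf E_\theta|G_w(Z+\eta/\sqrt n)-G_w(Z)|\le C\Psi(w)/\sqrt n .
$$
Together with (3.12), these estimates show that
$$
\Big|\mathsf E_\theta[Y_u;\mathcal S]-\int G_w\phi\,dz\Big|\le C\mathcal E(w).\tag{3.13}
$$

*Step 4: integration.* In (3.8), take $\mathcal A$ to be the sure event and change variables from $u$ to $w$. The Jacobian $1+O(\varepsilon_u)$ adds another error $C\mathcal E(w)$. The region $|w|>\delta\sqrt n/4$ contributes at most $Ce^{-c\sqrt n}$ to (3.8), by (3.6). The same holds for (3.9), since $G_w\le Ce^{t-|w|^2/2+|w|}$. By (3.13) and (3.7), the right sides of (3.8) and (3.9) differ by at most $C\varepsilon(x/\sqrt n)x^{r-2}$. This proves (i).

For (ii), note that by (3.6), (3.7) and (3.10) the part of (3.8) on which $\Delta\ge c_2$ or $||w|-x|+|w_\lambda|>\sqrt x$ is $o(1/x)$. On the remaining part, suppose that $Y_u\ne0$. Then $|Z|\le4$, $|m|\le2\sqrt x$, and $u$ is within $C(\sqrt x+x\varepsilon(x/\sqrt n))$ of $xe_1$ or $-xe_1$. By the quadratic bound in Lemma 3, $L(u+h)\ge L(u)-x$ forces $|h|\le C\sqrt x$, and $L(0,v)\ge-x$ forces $|v|\le C\sqrt x$. So the conclusion of (ii) holds there, with $\eta_n=C(x^{-1/2}+\varepsilon(x/\sqrt n))$. Taking $\mathcal A$ in (3.8) to be the event that this conclusion fails completes the proof. ∎

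## 4. Proof of Proposition 2

As in [8] and [11], we expand according to the number of large observations. In our setting they can increase $\Lambda$ in two ways: by raising the unrestricted maximum, and by lowering the restricted one.

Suppose that exactly $j\ge1$ observations have $M>\sqrt n$. Fix their positions and their values $\xi_1,\dots,\xi_j$, and put
$$
b_i=\frac{M(\xi_i)}{\sqrt n}>1,\qquad f(u)=\sum_{i\le j}\ell_{u/\sqrt n}(\xi_i),\qquad\bar f=\max_{\mathbb B}f\ge0,\qquad\Pi=\prod_{i\le j}\min(b_i,x)^\nu .
$$
Let $P_j$ be the probability, over the other $n-j$ observations, that all of them have $M\le\sqrt n$ and that $\Lambda\ge t$. We shall prove
$$
P_j\le C^je^{\bar f}\,\Pi\,x^{r-2}e^{-t}.\tag{4.1}
$$
Since $e^{\bar f}\prod_ip_0(\xi_i)\le\prod_i\bar p(\xi_i)$, integration of (4.1) yields
$$
\mathsf P(\Lambda\ge t,\mathcal S^c)\le x^{r-2}e^{-t}\sum_{j\ge1}\binom nj\Big(\frac{C\beta}n\Big)^j,
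$$
which gives the proposition.

By the definition of $\nu$, the function $\ell_{(0,\lambda)}(\xi_i)$ depends only on the projection of $\lambda$ on a subspace $\mathcal V_i$ of dimension at most $\nu$. Put
$$
\Gamma_i=\{v\in\mathcal V_i:|v|\le b_i\},\qquad\Gamma=\Gamma_1+\dots+\Gamma_j .
$$
Then $|f(0,v)|\le h_\Gamma(v)$ for $|v|\le1$.

Complete the other $n-j$ observations to a sample of size $n$ by adding $j$ new independent ones. With probability at least $2^{-j}$, all the new ones have $M\le1/\delta\le\sqrt n$, and then they change the log-likelihood on $\mathbb B$ by at most $j$. Consequently,
$$
P_j\le2^j\,\mathsf P\big(\mathcal S,\ L(u')+f(u')\ge t-2j+N_\Gamma\text{ for some }u'\in\mathbb B\big).\tag{4.2}
$$

For $a\ge0$ define
$$
\tau(a)=\begin{cases}t-2j-\min(\bar f,t/2),&\text{if }a<x/2\text{ and }\sum b_i\le x/8,\\ t-2j-\bar f,&\text{otherwise.}\end{cases}
$$
If $u'$ is as in (4.2), then $\mathcal C(u,\tau(|w|),\Gamma)$ occurs for every $u$ with $|u-u'|\le1$. Indeed, in the first case of the definition we have $|u'|\le2x$, and so $f(u')\le x^2/4=t/2$. Integrating (3.6) over $u$ gives
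$$
P_j\le C^je^{\bar f-t}\int\frac{\exp\{-\big||w|-x_{\tau(|w|)}\big|/8-\operatorname{dist}(w_\lambda/2,\Gamma)/2\}}{1+|w|}\,dw .
$$
The function $w\mapsto e^{-\operatorname{dist}(w_\lambda/2,\Gamma)/2}$ is nonincreasing along rays. Its average over a centered sphere is therefore at most its average over the enclosed ball. In polar coordinates,
$$
P_j\le C^je^{\bar f-t}\int_0^\infty(1+a)^{r-2}J(a)\,e^{-|a-x_{\tau(a)}|/8}\,da,\qquad J(a)=\int_{|v|\le a}e^{-\operatorname{dist}(v/2,\Gamma)/2}dv,\tag{4.3}
$$
with $J=1$ if $q=0$.

We need two bounds on $J$:
$$
J(a)\le(a/x)^qJ(x)\quad(a\ge x),\qquad J(a)\le C^j\prod_{i\le j}\min(b_i,1+a)^\nu .\tag{4.4}
$$
The first follows from the same monotonicity. For the second, let $\mathcal V$ be the sum of the subspaces $\mathcal V_i$ with $b_i>1+a$. Cover each of the other sets $\Gamma_i$ by at most $(3b_i)^\nu$ unit balls. Then $\Gamma$ lies within distance $j$ of a union of at most $\prod_{b_i\le1+a}(3b_i)^\nu$ translates of $\mathcal V$. Each translate contributes at most $Ce^{j/2}(1+a)^{\dim\mathcal V}$ to $J(a)$. This proves (4.4).

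It remains to bound the integral in (4.3) by $C^jx^{r-2}\Pi$. Note that $x_{\tau(a)}\le x$, and that it takes at most two values.

*Case 1: $a\ge x/2$.* For $a\ge x$ we have $a/x\le1+|a-x_{\tau(a)}|$. Hence (4.4) gives
$$
(1+a)^{r-2}J(a)\le C^jx^{r-2}\Pi\,(1+|a-x_{\tau(a)}|)^d,
$$
and the integral over this range has the required bound.

*Case 2: $a<x/2$ and $\sum b_i>x/8$.* Some $b_i$ exceeds $x/(8j)$. Since $r-2+\nu\ge0$,
$$
(1+a)^{r-2}\min(b_i,1+a)^\nu\le(2x)^{r-2+\nu}\le Cj^\nu x^{r-2}\min(b_i,x)^\nu .
$$
By (4.4), $(1+a)^{r-2}J(a)\le C^jx^{r-2}\Pi$, which again suffices.

*Case 3: $a<x/2$ and $\sum b_i\le x/8$.* Now $x_{\tau(a)}\ge x/\sqrt2-2\sqrt j$, so $|a-x_{\tau(a)}|\ge x/5-2\sqrt j$. Since $J(a)\le Cx^q$, this range contributes at most $C^jx^de^{-x/40}\le C^jx^{r-2}\Pi$.

This proves (4.1), and with it Proposition 2. ∎
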